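# The boundary of the unit ball of branched transport has dimension less than $(d-1)/\alpha$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d\ge2$, $1-1/d<\alpha<1$ and $\beta=1-d(1-\alpha)$. Let $A\subset\mathbb R^d$ be a set of unit volume that is cheapest to irrigate from a point, for the branched transport cost with exponent $\alpha$. Pegon, Santambrogio and Xia proved that $\partial A$ has upper Minkowski dimension at most $d-\beta$, and conjectured that its dimension equals $d-\beta$. We disprove this conjecture for every $d$, every $\alpha$ and every minimizer: even the Assouad dimension of $\partial A$ is strictly less than $d-\beta/\alpha=(d-1)/\alpha$.

## 1. Introduction

In branched transport [X1, MSM, BCM], moving a mass $m$ over a distance $\ell$ costs $m^\alpha\ell$. Write $d_\alpha$ for the resulting distance between probability measures. Throughout,
$$d\ge2,\qquad 1-\tfrac1d<\alpha<1,\qquad \beta=1-d(1-\alpha)\in(0,1).$$
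Pegon, Santambrogio and Xia [PSX] studied the problem
$$e_\alpha=\min\{d_\alpha(\delta_0,\nu):\ \nu\text{ a probability measure},\ \nu\le\mathcal L^d\}.\tag{1}$$

**Previous results.** It is proved in [PSX] that every minimizer is Lebesgue measure on a compact set $A$, a "unit ball" of branched transport. This set is a sublevel set $\{z\le z^\star\}$ of Santambrogio's landscape function $z$ [S], and $z$ is $\beta$-Hölder on $A$. The first variation argument of [PSX] gives $|\{x\in A:z(x)>z^\star-t\}|\le Ct$, and the main geometric result of that paper is
$$\overline{\dim}_M\,\partial A\le d-\beta .$$
The authors conjectured that this is sharp.

> **Conjecture [PSX].** The boundary $\partial A$ has dimension $d-\beta$.

Devillanova and Solimini [DS] gave supporting evidence. They introduced sub-balls and sub-spheres of prescribed radius, and proved that, generically, $d-\beta$ is the only possible Minkowski dimension of a sub-sphere. To my knowledge, $d-\beta$ has remained the best upper bound for $\partial A$, and the conjecture has not been decided for any $(d,\alpha)$.

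**New results.** Put $u=z^\star-z\ge0$ on $A$.

**Theorem 1.** *Let $A$ be any minimizer of (1), and let $z$ be the landscape function of any optimal plan irrigating it.*

*(i) For $0<t\le z^\star$,*
$$|\{x\in A:u(x)<t\}|\le 4^{\frac1{\alpha(1-\alpha)}}\,(t/z^\star)^{1/\alpha}.$$

*(ii) There are $q>1/\alpha$ and $C$, depending only on $d$ and $\alpha$, such that $|\{x\in A:u(x)<t\}|\le Ct^q$. Moreover, for $x\in\partial A$ and $0<r<R\le\operatorname{diam}A$, every $r$-separated subset of $\partial A\cap B(x,R)$ has at most $C(R/r)^{d-\beta q}$ points.*

*Consequently, the Hausdorff, upper Minkowski and Assouad dimensions satisfy*
$$\dim_H\partial A\ \le\ \overline{\dim}_M\,\partial A\ \le\ \dim_{\rm Assouad}\partial A\ <\ \frac{d-1}{\alpha}\ =\ d-\frac\beta\alpha\ <\ d-\beta .$$

So the conjecture fails for each of these notions of dimension. For example, when $d=2$ and $\alpha=3/4$, the conjectured value is $3/2$ and the true dimension is less than $4/3$. We do not determine the exact dimension, nor whether it exceeds $d-1$.

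**Method.** Our parametrization of the network resembles a description by Xia [X2]. There a transport network is viewed as a curve of atomic measures, and its cost is then the length of that curve for a quasimetric $J_\alpha$. Atoms of masses $m_i$ moving at speeds $v_i$ have $J_\alpha$-speed $\sum m_i^\alpha v_i$. The relaxed triangle inequality for $J_\alpha$ comes from $\sum_{i=1}^N m_i^\alpha\le N^{1-\alpha}(\sum m_i)^\alpha$.

In these terms, our speeds are $v_i=m_i^{1-\alpha}$. Time is then the landscape function, and the $J_\alpha$-speed equals the mass still in motion. Hölder's inequality, a weighted form of the inequality above, collapses all the atoms into one. In this way minimality becomes a family of inequalities for a single function of one variable, the distribution function of $u$. An Abel-type transform of these inequalities yields the exponent $1/\alpha$.

Sections 3–5 carry this out and already disprove the conjecture. Section 6 shows that the collapse loses a definite amount at every scale, which gives $q>1/\alpha$.

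Balls are closed. The constants $c,C>0$ depend only on $d$ and $\alpha$ and may change from line to line.

## 2. Setting and quoted results

Curves have finite length $L(\gamma)$. They are parametrized by arc length and then held constant at their endpoint $\pi(\gamma)$. A *plan* is a finite measure $\eta$ on curves with $\int L\,d\eta<\infty$. Its multiplicity and cost are
$$\theta_\eta(x)=\eta\{\gamma:x\in\gamma\},\qquad I_\alpha(\eta)=\int Z_\eta\,d\eta,\qquad Z_\eta(\gamma)=\int_0^{L(\gamma)}\theta_\eta(\gamma(s))^{\alpha-1}ds .$$
The distance $d_\alpha(\delta_0,\nu)$ is the least cost of a plan whose curves start at $0$ and which satisfies $\pi_\#\eta=\nu$.

Fix a minimizer $\nu$ of (1) and an optimal plan $\eta$ for it. Write $\theta=\theta_\eta$. A curve $\gamma$ starting at $0$ is *good* if $Z_\eta(\gamma)<\infty$ and
$$\theta(\gamma(s))=\eta\{\sigma:\sigma=\gamma\text{ on }[0,s]\}\qquad\text{for all }s<L(\gamma).\tag{2}$$

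We use the following published facts. The numbering is that of the arXiv version of [PSX].

**(F1)** ([S]; [PSX, §1.1].) The plan $\eta$ is concentrated on good curves. For a good curve, $Z_\eta(\gamma)$ depends only on $\pi(\gamma)$. The landscape function is defined by $z(\pi(\gamma))=Z_\eta(\gamma)$, with $z=+\infty$ at points where no good curve ends.

**(F2)** ([PSX, Lemma 2.2]; this is (1) rescaled.) Suppose a plan $\eta'$ has mass $m$, its curves start at one point, and $\pi_\#\eta'\le\mathcal L^d$. Then
$$I_\alpha(\eta')\ge e_\alpha m^{\alpha+1/d}=e_\alpha m^{1+\beta/d}.$$

**(F3)** ([PSX, Theorem 2.3].) The measure $\nu$ is Lebesgue measure on the compact set $A=\{z\le z^\star\}$, where $\alpha z^\star=(\alpha+1/d)e_\alpha$.

**(F4)** ([PSX, §3].) For $x,y\in A$, we have $|z(x)-z(y)|\le C|x-y|^\beta$.

**(F5)** ([PSX, Lemma 3.1].) For $x\in A$ and $r>0$, we have $u(x)\le Cr\,|B(x,r)\setminus A|^{\alpha-1}$.

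These facts imply
$$u=0\quad\text{on }\partial A.\tag{3}$$
Indeed, let $w\notin A$ and let $x$ be a point of $A$ nearest to $w$. For small $r$, the set $B(x,r)\setminus A$ contains an open ball of radius $r/2$. By (F5), $u(x)\le Cr^\beta$, so $u(x)=0$. Such points $x$ are dense in $\partial A$, and $u$ is continuous on $A$.

## 3. The network as a curve of atomic measures

Let $\Omega$ be the set of good curves ending in $A$. It has full $\eta$-measure, and by (F1) and (F3) every point of $A$ is the endpoint of a curve in $\Omega$. Write $u(\gamma)=u(\pi(\gamma))$ and
$$\Omega_t=\{\gamma\in\Omega:u(\gamma)<t\},\qquad 0<t\le z^\star .$$
Then $\eta(\Omega_t)=|\{x\in A:u(x)<t\}|$ and $\eta(\Omega_{z^\star})=1$.

Let $\gamma\in\Omega$. By (2), $\theta(\gamma(s))$ is nonincreasing on $[0,L(\gamma))$. It is positive there because $Z_\eta(\gamma)<\infty$. Initial segments of good curves are good, so
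$$u(\gamma(s))=z^\star-\int_0^s\theta(\gamma(s'))^{\alpha-1}ds' .$$
Hence for each $t\in[u(\gamma),z^\star]$ there is a unique $s_t(\gamma)\in[0,L(\gamma)]$ with $u(\gamma(s_t(\gamma)))=t$. Put $\gamma_t=\gamma(s_t(\gamma))$. In this parametrization the element of arc length is
$$|ds|=\theta(\gamma_t)^{1-\alpha}\,|dt|.\tag{4}$$

For $\gamma\in\Omega_t$, define its *branch at level $t$* by
$$P_t(\gamma)=\{\sigma\in\Omega_t:\sigma=\gamma\text{ on }[0,s_t(\gamma)]\}.$$
We call $\gamma_t$ the *root* of this branch. A curve of $\Omega$ that agrees with $\gamma$ on $[0,s_t(\gamma)]$ either belongs to $\Omega_t$ or ends at $\gamma_t$. Since $\nu$ has no atoms, (2) gives
$$\eta(P_t(\gamma))=\theta(\gamma_t)>0.\tag{5}$$

The branches at level $t$ therefore form a countable partition $\mathcal P_t$ of $\Omega_t$. They are nested: $P_t(\gamma)\subset P_T(\gamma)$ for $u(\gamma)<t\le T$. The mass in motion at level $t$ is the atomic measure $\sum_{P\in\mathcal P_t}\eta(P)\delta_{\operatorname{root}(P)}$.

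We work with the completion of $\eta$. The map $(t,\gamma)\mapsto s_t(\gamma)$ is jointly measurable, since it is obtained by inverting a monotone integral. A sum $\sum_{P\in\mathcal P_t}h(P)$ can be written as $\int_{\Omega_t}h(P_t(\gamma))\,\theta(\gamma_t)^{-1}d\eta$. By Fubini's theorem, all such sums below are measurable in $t$.

The first lemma is similar to the mass decay estimates of [BS1].

**Lemma 2.** *There are $c_1,C_1>0$, depending only on $d$ and $\alpha$, such that for every $\gamma\in\Omega_t$,*
$$|\pi(\gamma)-\gamma_t|\le C_1\,(t-u(\gamma))\,t^{1/\beta-1}\le C_1t^{1/\beta},\tag{6}$$
$$\eta(P_t(\gamma))\ge c_1\,(t-u(\gamma))^{d/\beta}.\tag{7}$$

*Proof.* Let $P=P_t(\gamma)$ and $h=t-u(\gamma)$. Restrict $\eta$ to $P$ and delete the common initial segment of these curves. This gives a plan of mass $\eta(P)$ that starts at $\gamma_t$ and has endpoint measure at most $\mathcal L^d$.

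For $\sigma\in P$ and $u(\sigma)<t'\le t$, the multiplicity of this plan at $\sigma_{t'}$ is at least $\eta(P_{t'}(\sigma))=\theta(\sigma_{t'})$. By (4), its cost is at most $t\,\eta(P)$. So (F2) gives $\eta(P)\le(t/e_\alpha)^{d/\beta}$.

By (4), (5) and nestedness,
$$|\pi(\gamma)-\gamma_t|\le h\,\eta(P)^{1-\alpha}.$$
Since $d(1-\alpha)=1-\beta$, this proves (6). Combined with (F4), it also gives $h\le C\big(h\,\eta(P)^{1-\alpha}\big)^\beta$, which rearranges to (7). ∎

For $0\le b\le a$, define the concavity defect
$$D(a,b)=a-\alpha b-a^{1-\alpha}(a-b)^\alpha .$$
For $a>0$, the binomial series gives
$$D(a,b)=\sum_{k\ge2}\lambda_k\,\frac{b^k}{a^{k-1}},\qquad \lambda_k>0,\quad \lambda_2=\frac{\alpha(1-\alpha)}2 .\tag{8}$$
In particular $D\ge0$. Hölder's inequality, applied to $\sum a_i^{1-\alpha}(a_i-b_i)^\alpha$, shows that for summable families
$$\sum_iD(a_i,b_i)\ge D\Big(\sum_ia_i,\sum_ib_i\Big).\tag{9}$$

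The next lemma is the first variation inequality of [S, PSX] with the whole concavity defect retained.

**Lemma 3.** *Let $\varphi:\Omega\to[0,1]$ be measurable, and write $\varphi(P)=\int_P\varphi\,d\eta$. Then*
$$\int_0^{z^\star}\sum_{P\in\mathcal P_t}D\big(\eta(P),\varphi(P)\big)\,dt\ \le\ \alpha\int\varphi\,u\,d\eta .$$

*Proof.* Let $m=\int\varphi\,d\eta$ and $\eta'=(1-\varphi)\eta$. By (F2), convexity and (F3),
$$I_\alpha(\eta')\ge e_\alpha(1-m)^{\alpha+1/d}\ge e_\alpha-\alpha z^\star m .$$
For $\gamma\in P\in\mathcal P_t$ we have $\theta_{\eta'}(\gamma_t)\ge\eta'(P)$. Using (4), (5) and Tonelli's theorem,
$$
\begin{aligned}
I_\alpha(\eta')&=\int_0^{z^\star}\!\!\int_{\Omega_t}\theta_{\eta'}(\gamma_t)^{\alpha-1}\theta(\gamma_t)^{1-\alpha}\,d\eta'(\gamma)\,dt\\
&\le\int_0^{z^\star}\sum_{P\in\mathcal P_t}\eta(P)^{1-\alpha}\big(\eta(P)-\varphi(P)\big)^\alpha dt .
\end{aligned}
$$
Branches with $\eta'(P)=0$ contribute zero to both sides. Also,
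$$\int_0^{z^\star}\sum_{P\in\mathcal P_t}\eta(P)\,dt=\int(z^\star-u)\,d\eta=e_\alpha,\qquad \int_0^{z^\star}\sum_{P\in\mathcal P_t}\varphi(P)\,dt=z^\star m-\int\varphi u\,d\eta .$$
The left side of the lemma is therefore at most
$$e_\alpha-\alpha\Big(z^\star m-\int\varphi u\,d\eta\Big)-(e_\alpha-\alpha z^\star m)=\alpha\int\varphi u\,d\eta .\qquad∎$$

## 4. The exponent $1/\alpha$

Let $0<T\le z^\star$. A *$T$-bundle* is a nonempty union $U$ of branches at level $T$. Given $U$, put
$$V(t)=\eta(U\cap\Omega_t)\quad(0<t\le T),\qquad M=V(T)=\eta(U).$$
The function $V$ is nondecreasing. By nestedness, $U\cap\Omega_t$ is either empty or a $t$-bundle.

For $a,m\ge0$, define
$$g(a,m)=a^{1-\alpha}(a-m)_+^\alpha-a+\alpha m=\alpha(m-a)_+-D\big(a,\min(m,a)\big),$$
and set
$$G(m)=\int_0^Tg(V(t),m)\,dt .$$

We apply Lemma 3 to the mass $m\in[0,M]$ in $U$ on which $u$ is smallest. Choose $\tau\in[0,T]$ with
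$$\eta(U\cap\{u<\tau\})\le m\le\eta(U\cap\{u\le\tau\}).$$
Let $\varphi_m$ equal $1$ on $U\cap\{u<\tau\}$, a constant in $[0,1]$ on $U\cap\{u=\tau\}$, and $0$ elsewhere. Choose the constant so that $\int\varphi_m\,d\eta=m$. Then, for $t\le T$,
$$\int_{\Omega_t}\varphi_m\,d\eta=\min(m,V(t)),\qquad\text{and hence}\qquad\int\varphi_mu\,d\eta=\int_0^T(m-V(t))_+\,dt.\tag{10}$$

**Lemma 4.** *We have $G(m)\ge0$ for all $m\ge0$. For $0\le m\le M$, more precisely,*
$$G(m)\ge\int_0^T\Big[\sum_{P\in\mathcal P_t,\ P\subset U}D\big(\eta(P),\varphi_m(P)\big)-D\big(V(t),\min(m,V(t))\big)\Big]dt,\tag{11}$$
*and the integrand is nonnegative.*

*Proof.* Inequality (11) follows from Lemma 3, (10) and $D\ge0$. The integrand is nonnegative by (9). For $m>M$ we have $G(m)=G(M)+\alpha T(m-M)\ge0$. ∎

For $v>0$, put
$$F(v)=\int_0^T\frac{v}{V(t)+v}\,dt .$$

**Lemma 5.** *For every $v>0$,*
$$v^{-\alpha}F(v)=(1+\alpha)\int_0^\infty\frac{G(m)}{(m+v)^{2+\alpha}}\,dm.\tag{12}$$
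*In particular, $v^{-\alpha}F(v)$ is nonincreasing in $v$.*

*Proof.* Let $a>0$. The substitution $y=(a-m)/(m+v)$ gives
$$\alpha\int_0^a\frac{(a-m)^{\alpha-1}}{(m+v)^{1+\alpha}}\,dm=\frac{\alpha}{a+v}\int_0^{a/v}y^{\alpha-1}dy=\frac{(a/v)^\alpha}{a+v}.$$
The function $g(a,\cdot)$ is locally absolutely continuous. It satisfies $|g(a,m)|\le m$, because $(a-m)_+\le a^{1-\alpha}(a-m)_+^\alpha\le a$. Integrating by parts,
$$
\begin{aligned}
(1+\alpha)\int_0^\infty\frac{g(a,m)}{(m+v)^{2+\alpha}}\,dm
&=\int_0^\infty\frac{\alpha-\alpha a^{1-\alpha}(a-m)^{\alpha-1}\mathbf 1_{m<a}}{(m+v)^{1+\alpha}}\,dm\\
&=v^{-\alpha}-\frac{a\,v^{-\alpha}}{a+v}=\frac{v^{1-\alpha}}{a+v}.
\end{aligned}
$$
This identity also holds for $a=0$, where $g(0,m)=\alpha m$. Set $a=V(t)$ and integrate in $t$. The bound $|g|\le m$ justifies Fubini's theorem, and (12) follows. Monotonicity follows from $G\ge0$. ∎

**Proposition 6.** *Let $C_0=4^{1/(\alpha(1-\alpha))}$. For every $T$-bundle and every $0<s\le T$,*
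$$V(s)\le C_0\,(s/T)^{1/\alpha}\,V(T).$$

*Proof.* We may assume $w=V(s)>0$. Put $\ell=4^{1/(1-\alpha)}$ and $v=w/\ell$. For $t\ge s$ we have $V(t)\ge w$, so
$$\frac v{V(t)+v}\le\frac2\ell\cdot\frac w{V(t)+w}.$$
By Lemma 5, $F(w)\le\ell^\alpha F(v)$. Therefore
$$F(v)\le s+\frac2\ell F(w)\le s+\frac12F(v),$$
which gives $F(v)\le2s$. On the other hand, Lemma 5 and $V\le M$ give
$$F(v)\ge(v/M)^\alpha F(M)\ge(v/M)^\alpha\,T/2 .$$
Hence $w=\ell v\le\ell\,4^{1/\alpha}(s/T)^{1/\alpha}M$, and $\ell\,4^{1/\alpha}=C_0$. ∎

Taking $T=z^\star$ and $U=\Omega_{z^\star}$ proves Theorem 1(i).

## 5. From decay to dimension

**Proposition 7.** *Suppose there are $p,C'>0$ such that $V(s)\le C'(s/T)^pV(T)$ for all $0<s\le T\le z^\star$ and all $T$-bundles. Let $x\in\partial A$ and $0<r<R\le\operatorname{diam}A$. Then every $r$-separated subset of $\partial A\cap B(x,R)$ has at most $CC'(R/r)^{d-\beta p}$ points.*

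*Proof.* Let $x_1,\dots,x_N$ be $r$-separated points of $\partial A\cap B(x,R)$. Choose $\gamma^i\in\Omega$ ending at $x_i$. By (3), $u(\gamma^i)=0$. Put
$$s=\Big(\frac r{3C_1}\Big)^\beta,\qquad T=\Big(\frac R{3C_1}\Big)^\beta .$$
Applying (6) with $t=z^\star$ gives $\operatorname{diam}A\le2C_1(z^\star)^{1/\beta}$, so $T\le z^\star$.

Let $U=\bigcup_iP_T(\gamma^i)$. By (6), two curves in one branch at level $T$ end within $2R/3$ of each other. Thus every curve of $U$ ends in $B(x,2R)$, and $V(T)\le CR^d$.

Likewise, two curves in one branch at level $s$ end within $2r/3$ of each other. The branches $P_s(\gamma^i)\subset U$ are therefore distinct, hence disjoint. By (7), each has mass at least $c_1s^{d/\beta}=cr^d$. We obtain
$$cNr^d\le V(s)\le CC'(r/R)^{\beta p}R^d .\qquad∎$$

Propositions 6 and 7 give $\dim_{\rm Assouad}\partial A\le d-\beta/\alpha=(d-1)/\alpha$. This already disproves the conjecture.

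## 6. The inequality is strict

We now use $d\ge2$. The point is that much of the mass spends a definite time in side branches that never reach small values of $u$. This forces a loss in (9). For other results on the abundance of side branches, see [BS2].

**Proposition 8.** *There is $K=K(d,\alpha)>1$ such that every $T$-bundle satisfies*
$$V(T/K)\le\tfrac12K^{-1/\alpha}\,V(T).$$

*Proof.* Set
$$C_2=2C_0^2,\qquad \Lambda=(2+2^{1/\alpha}C_2)^\alpha>2 .$$
Let $K>2\Lambda$, and suppose the inequality fails for some $T$-bundle $U$. We will bound $K$ in terms of $d$ and $\alpha$. No constant below depends on $K$, $T$ or $U$.

Define
$$\mu(t)=\frac M{2C_0}\Big(\frac tT\Big)^{1/\alpha}.$$
We claim that
$$\mu(t)\le V(t)\le C_2\,\mu(t)\qquad\text{for }T/K\le t\le T.\tag{13}$$
The upper bound is Proposition 6 for $U$. For the lower bound, apply Proposition 6 to the $t$-bundle $U\cap\Omega_t$:
$$\tfrac12K^{-1/\alpha}M<V(T/K)\le C_0\Big(\frac T{Kt}\Big)^{1/\alpha}V(t).$$

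In Steps 1 and 2, fix $\varepsilon\in[T/K,\,T/(2\Lambda)]$ and let $I=[2\varepsilon,2\Lambda\varepsilon]$. For $t\in I$, call a branch $P\in\mathcal P_t$ with $P\subset U$ *deep* if it meets $\Omega_\varepsilon$, and *shallow* otherwise. Let $Y(t)$ be the total mass of the shallow branches at level $t$.

**Step 1. We show that $\int_IY(t)\,dt\ge c\,\varepsilon\mu(\varepsilon)$.**

Let $E=\{\gamma\in U:2\varepsilon\le u(\gamma)<\Lambda\varepsilon\}$. By (13) and the choice of $\Lambda$,
$$\eta(E)=V(\Lambda\varepsilon)-V(2\varepsilon)\ge2\mu(\varepsilon).$$

A deep branch at a level $t\in I$ contains a curve $\sigma$ with $t-u(\sigma)>\varepsilon$. By (7), its mass is at least $c_1\varepsilon^{d/\beta}$. By (13), each level $t\in I$ thus has at most $C\mu(\varepsilon)\varepsilon^{-d/\beta}$ deep branches.

Let $\kappa\in(0,1]$, to be chosen. The set $I\cap\kappa\varepsilon\mathbb Z$ has at most $2\Lambda/\kappa$ elements. Around the root of every deep branch at each of these levels, place a ball of radius
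$$\rho=2C_1\kappa\varepsilon\,(2\Lambda\varepsilon)^{1/\beta-1}=C\kappa\,\varepsilon^{1/\beta}.$$
The union $W$ of these balls satisfies
$$|W|\le C\kappa^{-1}\cdot\mu(\varepsilon)\varepsilon^{-d/\beta}\cdot(\kappa\varepsilon^{1/\beta})^d=C\kappa^{d-1}\mu(\varepsilon),$$
with $C$ independent of $\kappa$. Since $d\ge2$, we can fix $\kappa=\kappa(d,\alpha)$ so that $|W|\le\mu(\varepsilon)$. Because $\pi_\#\eta\le\mathcal L^d$, the set $E'=\{\gamma\in E:\pi(\gamma)\notin W\}$ has $\eta(E')\ge\mu(\varepsilon)$.

Let $\gamma\in E'$. Choose $t'\in\kappa\varepsilon\mathbb Z$ with
$$u(\gamma)+\kappa\varepsilon\le t'\le u(\gamma)+2\kappa\varepsilon .$$
Then $t'\in I$, and (6) gives $|\pi(\gamma)-\gamma_{t'}|\le\rho$. Since $\pi(\gamma)\notin W$, the branch $P_{t'}(\gamma)$ is shallow. By nestedness, $P_t(\gamma)$ is shallow for every $t\in(u(\gamma),u(\gamma)+\kappa\varepsilon]\subset I$. Tonelli's theorem now gives
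$$\int_IY(t)\,dt\ge\kappa\varepsilon\,\eta(E')\ge\kappa\varepsilon\mu(\varepsilon).$$

**Step 2. We show that $G(\mu(\varepsilon))\ge c\,\varepsilon\mu(\varepsilon)$.**

Let $m=\mu(\varepsilon)$, so that $m\le V(\varepsilon)$. By (10), $\varphi_m$ vanishes almost everywhere outside $\Omega_\varepsilon$. At a level $t\in I$ it is therefore carried by the deep branches, whose total mass is $V(t)-Y(t)\ge m$.

Apply (9) to the deep branches only, and then use (8). The integrand of (11) at $t\in I$ is at least
$$
\begin{aligned}
D\big(V(t)-Y(t),m\big)-D\big(V(t),m\big)
&\ge\lambda_2m^2\Big(\frac1{V(t)-Y(t)}-\frac1{V(t)}\Big)\\
&\ge\lambda_2\frac{m^2}{V(t)^2}\,Y(t)\ \ge\ c\,Y(t).
\end{aligned}
$$
The last inequality uses (13). The integrand of (11) is nonnegative at all other levels, so Step 1 gives the claim.

**Step 3. We sum over scales.**

The number $b=t\,\mu(t)^{-\alpha}$ does not depend on $t$. Put $t_0=T/K$ and $v=\mu(t_0)$.

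Since $G\ge0$, we may restrict the integral in (12) to $m=\mu(\varepsilon)$ with $t_0\le\varepsilon\le T/(2\Lambda)$. On this range $m+v\le2m$ and $dm=\mu(\varepsilon)\,d\varepsilon/(\alpha\varepsilon)$. By Step 2,
$$v^{-\alpha}F(v)\ge c\int_{t_0}^{T/(2\Lambda)}\varepsilon\,\mu(\varepsilon)^{-\alpha}\,\frac{d\varepsilon}\varepsilon=c\,b\log\frac K{2\Lambda}.$$
On the other hand, (13) gives $v/V(t)\le(t_0/t)^{1/\alpha}$ for $t_0\le t\le T$. Hence
$$v^{-\alpha}F(v)\le v^{-\alpha}\Big(t_0+\int_{t_0}^\infty(t_0/t)^{1/\alpha}dt\Big)=\frac b{1-\alpha}.$$
Together these give $\log(K/(2\Lambda))\le C$. The proposition therefore holds for every sufficiently large $K$. ∎

**Proof of Theorem 1(ii).** Let $K$ be as in Proposition 8, and put
$$q=\frac1\alpha+\frac{\log2}{\log K}.$$
Given a $T$-bundle $U$, apply Proposition 8 successively to the bundles $U\cap\Omega_{TK^{-n}}$, for as long as they are nonempty. This gives $V(TK^{-n})\le K^{-nq}V(T)$ for all $n\ge0$. Since $V$ is nondecreasing,
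$$V(s)\le K^q(s/T)^q\,V(T)\qquad(0<s\le T).$$
The choice $T=z^\star$, $U=\Omega_{z^\star}$ gives the volume bound. Proposition 7 gives the bound on separated sets. Consequently
$$\dim_{\rm Assouad}\partial A\le d-\beta q<d-\frac\beta\alpha=\frac{d-1}\alpha .$$
For a bounded set, the Assouad dimension dominates the upper Minkowski and Hausdorff dimensions. ∎

## 7. Remarks

1. The argument of Section 4 also works for $d=1$, and there the exponent $1/\alpha$ is exact. In that case $A=[-\frac12,\frac12]$, $u(x)=(\frac12-|x|)^\alpha/\alpha$, and $|\{u<t\}|=(t/z^\star)^{1/\alpha}$. So the hypothesis $d\ge2$ in Proposition 8 is necessary.

2. Theorem 1 does not conflict with [DS], which concerns generic radii. The level $z^\star$ is special because the right side of Lemma 3 vanishes there. Near this level, the concavity defects of all scales must fit within a very small total.

3. By (3), the origin is an interior point of the bounded set $A$. Hence $d-1\le\dim_H\partial A<(d-1)/\alpha$. Whether the first inequality is strict remains open.

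## References

[BCM] M. Bernot, V. Caselles, J.-M. Morel, *Optimal Transportation Networks: Models and Theory*, Lecture Notes in Math. 1955, Springer, 2009.

[BS1] A. Brancolini, S. Solimini, On the Hölder regularity of the landscape function, *Interfaces Free Bound.* 13 (2011), 191–222.

[BS2] A. Brancolini, S. Solimini, Fractal regularity results on optimal irrigation patterns, *J. Math. Pures Appl.* 102 (2014), 854–890.

[DS] G. Devillanova, S. Solimini, Some remarks on the fractal structure of irrigation balls, *Adv. Nonlinear Stud.* 19 (2019), 55–68.

[MSM] F. Maddalena, S. Solimini, J.-M. Morel, A variational model of irrigation patterns, *Interfaces Free Bound.* 5 (2003), 391–415.

[PSX] P. Pegon, F. Santambrogio, Q. Xia, A fractal shape optimization problem in branched transport, *J. Math. Pures Appl.* 123 (2019), 244–269; arXiv:1709.01415.

[S] F. Santambrogio, Optimal channel networks, landscape function and branched transport, *Interfaces Free Bound.* 9 (2007), 149–169.

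[X1] Q. Xia, Optimal paths related to transport problems, *Commun. Contemp. Math.* 5 (2003), 251–279.

[X2] Q. Xia, The geodesic problem in quasimetric spaces, *J. Geom. Anal.* 19 (2009), 452–479; arXiv:0807.3377.
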